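# Absence of percolation in degree-two neighbor graphs beyond deletion-tolerance, and sharpness of the degree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel and Tóbiás proved that the bidirectional 2-nearest neighbor graph of a stationary deletion-tolerant point process has no infinite cluster, also when neighbors are ranked using marks. We prove this under a strictly weaker hypothesis. It holds for the Ginibre ensemble and the planar Gaussian zero process, which confirms their conjecture. It also holds for all determinantal processes with a translation-invariant Hermitian kernel, for the two-dimensional Coulomb gas at every positive temperature, and for all insertion-tolerant processes. For many of these processes we also exclude percolation in the graph of mutual $k_1$-th or $k_2$-th nearest neighbors. Finally, the degree bound is sharp: for the Poisson process in all sufficiently high dimensions, the critical number of neighbors is exactly three.

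## 1. Introduction

In Gilbert's model of a wireless network [Gi], two points of a homogeneous Poisson point process (PPP) are joined if they are close enough. Häggström and Meester [HM] instead joined each point to its $k$ nearest neighbors. They showed that this graph never percolates for $k=1$, and that it percolates for $k=2$ in high dimensions.

Balister and Bollobás [BB] considered the *bidirectional* version, the **B**-$k$NN graph, in which an edge has to be chosen by both endpoints. Its degrees are at most $k$. Let $k_{\mathbf B,d}$ be the least $k$ for which it percolates for the PPP in $\mathbb R^d$. They proved $k_{\mathbf B,2}\le15$ and gave strong numerical evidence that $k_{\mathbf B,2}=5$.

Jahnel and Tóbiás [JT, Theorem 2.5] proved $k_{\mathbf B,d}\ge3$. More generally, they excluded percolation in the $f$-2NN graph, where neighbors are ranked by a function $f$ of distance and mark. Their theorem applies to stationary nonequidistant processes of finite intensity that are *deletion-tolerant* in the sense of Holroyd and Soo [HS]. They pointed out two limitations.

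- Number rigid processes are not deletion-tolerant. They conjectured that the conclusion nevertheless holds for the Ginibre ensemble and the Gaussian zero process.
- The proof does not apply if the ranks $1,2$ are replaced by other ranks $k_1<k_2$.

Basdevant, Coupier, Gouéré and Théret [BCGT] recently settled the second problem for the unmarked PPP, using its independence properties.

In this paper we replace deletion-tolerance by a weaker property, which we verify for large classes of processes, including rigid ones. This proves the conjecture, for every $f$ and arbitrary i.i.d. marks. We also extend the $(k_1,k_2)$ result to marked and to rigid processes. Finally, we show that $k_{\mathbf B,d}=3$ for large $d$. To our knowledge, $k_{\mathbf B,d}$ had not been determined rigorously in any dimension $d\ge2$.

We keep two steps from [JT]: stationarity forbids one-ended clusters, and a suitable finite deletion would create one. The additional observation is that a one-ended cluster cannot be repaired by adding an isolated group of points, nor by deleting one remote point. These operations are enough to restore what a rigid process conserves.

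Isolated groups appear as *traps* in [BCGT], and we use that name. Surgery respecting the conservation laws of the Ginibre and Gaussian zero processes was used in [GKP] to prove uniqueness of the infinite Boolean cluster. In high dimensions we follow the branching random walk strategy of [HM] and [Pe].

Section 2 states the results and Section 3 proves the main theorem. Section 4 treats the examples, general ranks, and high dimensions.

## 2. Model definition and main results

Fix $d\ge1$, a norm $\|\cdot\|$ on $\mathbb R^d$ and a measurable mark space $M$. A *configuration* is an infinite set $\omega\subset\mathbb R^d\times M$ whose positions are distinct and form a locally finite set. We use the same letter $x$ for a marked point and its position, and write $q_x$ for its mark. Deletion and insertion of finite sets are written $\omega-F$ and $\omega+P$.

Fix a measurable *ordering function* $f:[0,\infty)\times M\to[0,\infty]$, nondecreasing in the first variable as in the examples of [JT]. Monotonicity is not used in Section 3. Write $y\prec_x z$ if
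$$\big(f(\|x-y\|,q_y),\ \|x-y\|,\ y\big)<\big(f(\|x-z\|,q_z),\ \|x-z\|,\ z\big)$$
lexicographically. The last entries are positions, themselves compared lexicographically. They break ties in a translation-invariant way, so we need no nonequidistance assumption.

For distinct $x,y\in\omega$, define the *rank*
$$\operatorname{rk}_\omega(x,y)=\#\{z\in\omega-x:\ z\preceq_x y\}.$$
The point of rank $j$ is the *$j$-th neighbor* $v_j(x,\omega)$ of $x$. For $k_1<k_2$, the graph $g_{k_1,k_2}(\omega)$ joins $x$ and $y$ if both $\operatorname{rk}_\omega(x,y)$ and $\operatorname{rk}_\omega(y,x)$ lie in $\{k_1,k_2\}$. The $f$-2NN graph is $g=g_{1,2}$. For $f(r,q)=r$ it is the **B**-2NN graph. A graph *percolates* if it has an infinite cluster, that is, an infinite connected component.

Our standing assumption is the following.

**(A)** $\mathbf X$ is a random configuration of finite intensity, stationary jointly with its marks, and almost surely all its ranks are finite.

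Finiteness of ranks says that the neighbors of a point can be listed in order, as they are in [JT]. It is automatic for $f(r,q)=r$. A measurable class $\mathcal G$ of configurations is *full* if $\mathbb P(\mathbf X\in\mathcal G)=1$.

The process is *deletion-tolerant* if, for every random point $Z$ of $\mathbf X$, the law of $\mathbf X-Z$ is absolutely continuous with respect to that of $\mathbf X$. Enumerating the points and inducting on $\#F$, we see that every full $\mathcal G$ then satisfies
$$\text{almost surely, }\ \mathbf X-F\in\mathcal G\ \text{ for all finite }F\subset\mathbf X.\tag{2.1}$$
We will require (2.1) only for special classes. A finite set $C\subset\omega$ is a *$k$-trap* if $x\in C$ and $\operatorname{rk}_\omega(x,y)\le k$ imply $y\in C$.

**Definition 2.1.** A class $\mathcal G$ of configurations is *stable* if:

- **(S1)** whenever $\omega\in\mathcal G$ and $C$ is a 2-trap in $\omega$, also $\omega-C\in\mathcal G$;
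- **(S2)** whenever $\omega-y\in\mathcal G$ for infinitely many $y\in\omega$, also $\omega\in\mathcal G$.

The process $\mathbf X$ is *weakly deletion-tolerant* (for $f$) if (2.1) holds for every full stable class.

**Theorem 2.2.** *If $\mathbf X$ satisfies (A) and is weakly deletion-tolerant, then*
$$\mathbb P(g(\mathbf X)\text{ percolates})=0.$$

This contains [JT, Theorem 2.5]. To describe what else it covers, consider three conditions on an unmarked process $X$. None of them involves $f$.

- **(I)** *Insertion-tolerance* [HS]. For every full $\mathcal G$, almost surely $X+u\in\mathcal G$ for Lebesgue-almost every $u$.
- **(D)** $X$ is determinantal with respect to Lebesgue measure, with a continuous Hermitian kernel, and all its correlation functions are positive almost everywhere.
- **(R)** *Rearrangement-tolerance.* For every full $\mathcal G$, almost surely the following holds. If $F\subset X$ has $n\ge2$ points, then $X-F+\{u_1,\dots,u_n\}\in\mathcal G$ for almost every $(u_1,\dots,u_n)$ in the affine space $\{\sum_ju_j=\sum_{x\in F}x\}$.

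The modifications in (R) preserve both the number of points and their center of mass.

**Theorem 2.3.** *Let $\mathbf X$ satisfy (A) and be an i.i.d. marking of a process satisfying (I), (D) or (R). Then $\mathbf X$ is weakly deletion-tolerant. In particular, its $f$-2NN graph almost surely does not percolate.*

**Proposition 2.4.** *Condition (D) holds for every kernel*
$$K(x,y)=\int\varphi(t)e^{2\pi i\langle t,x-y\rangle}\,dt,\qquad0\le\varphi\le1,\quad0<\int\varphi<\infty.$$
*Condition (R) holds for:*

1. *the Ginibre ensemble;*
2. *the zeros of the planar Gaussian analytic function;*
3. *every bulk limit point of the two-dimensional one-component plasma (Coulomb gas), at any inverse temperature $\beta>0$;*
4. *every uniformly shifted lattice with i.i.d. perturbations having an almost everywhere positive density.*

The first two processes are number rigid [GP], hence not deletion-tolerant [JT, Proposition 2.7]. So the hypothesis of Theorem 2.2 is strictly weaker than that of [JT], and their conjecture follows.

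**Theorem 2.5.** *Let $\mathbf X$ satisfy (A) and be an i.i.d. marking of a process satisfying (I) or (R). Then, for all $k_1<k_2$, almost surely $g_{k_1,k_2}(\mathbf X)$ does not percolate.*

Our last result shows that two neighbors cannot be replaced by three, even for the PPP with the Euclidean norm.

**Theorem 2.6.** *There is $d_0$ such that, for all $d\ge d_0$, the **B**-3NN graph of the PPP in $\mathbb R^d$ percolates almost surely. Hence $k_{\mathbf B,d}=3$ for $d\ge d_0$.*

## 3. Proof of Theorem 2.2

When degrees are at most two, an infinite cluster is a one-ended path (a ray) or a two-ended path. We show that the configurations without one-ended clusters form a full stable class. By weak deletion-tolerance, no finite deletion from $\mathbf X$ then creates a one-ended cluster. This is incompatible with percolation.

Call $\omega$ *regular* if all its ranks are finite and, for every $y\in\omega$ and $k\in\mathbb N$, only finitely many $x$ satisfy $\operatorname{rk}_\omega(x,y)\le k$.

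**Lemma 3.1.**

(a) *Let $\omega$ be regular and $F\subset\omega$ finite. Then $\omega-F$ is regular, and $g_{k_1,k_2}(\omega)$ and $g_{k_1,k_2}(\omega-F)$ differ in finitely many edges. Every edge of $g(\omega)$ with no endpoint in $F$ is an edge of $g(\omega-F)$.*

(b) *The class of regular configurations satisfies (S2).*

*Proof.* For points outside $F$,
$$\operatorname{rk}_\omega-\#F\le\operatorname{rk}_{\omega-F}\le\operatorname{rk}_\omega.$$
This gives the first and last claims of (a). Only finitely many points have a point of $F$ among their first $k_2$ neighbors. All others keep these neighbors, which gives the remaining claim. For (b), to check the two conditions for given $x$ and $y$, apply the displayed inequalities to a regular $\omega-z$ with $z\notin\{x,y\}$. ∎

The last claim of (a) is the *edge-preserving property* of [JT]. The next two lemmas are essentially taken from [JT, Section 3].

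**Lemma 3.2.** *Under (A), almost surely $\mathbf X$ is regular and $g_{k_1,k_2}(\mathbf X)$ has no one-ended cluster.*

*Proof.* Suppose the points send nonnegative masses to each other by a translation-invariant rule. By the mass-transport principle, the expected masses sent from and received in $[0,1)^d$ are equal. So if each point sends a uniformly bounded total mass, almost surely no point receives infinite mass.

For regularity, let each point send unit mass to each of its first $k$ neighbors. For the second claim, let each point of a one-ended cluster send unit mass to the endpoint of that cluster. ∎

**Lemma 3.3.** *If $\omega$ is regular and $g(\omega)$ percolates, then $g(\omega-F)$ has a one-ended cluster for some finite $F$.*

*Proof.* We may assume that there is a two-ended cluster $(z_i)_{i\in\mathbb Z}$. Let $z_j$ be the $\prec_{z_0}$-first of the points $z_i$ with $|i|\ge2$. Reversing the path if necessary, assume $j\ge2$.

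Let $F$ consist of all points other than $z_0,z_1$ that precede $z_j$ in $\prec_{z_0}$. The only point of the path in $F$ is $z_{-1}$, so the ray $z_0,z_1,\dots$ survives in $g(\omega-F)$. The first two neighbors of $z_0$ are now $z_1$ and $z_j$. But $z_j$ is already joined to $z_{j-1}$ and $z_{j+1}$. Thus $z_0$ has degree one. ∎

Let $\mathcal G_0$ be the class of regular $\omega$ for which $g(\omega)$ has no one-ended cluster.

**Proposition 3.4.** *The class $\mathcal G_0$ is stable.*

We first deduce the theorem.

*Proof of Theorem 2.2.* By Lemma 3.2 and Proposition 3.4, $\mathcal G_0$ is full and stable. Hence almost surely $\mathbf X-F\in\mathcal G_0$ for all finite $F$. By Lemma 3.3, $g(\mathbf X)$ does not percolate. ∎

*Proof of Proposition 3.4.* In both parts, regularity follows from Lemma 3.1.

(S1) Let $C$ be a 2-trap in $\omega\in\mathcal G_0$, and suppose that $g(\omega-C)$ has a one-ended cluster $R$. By Lemma 3.1(a), a tail of $R$ is a ray in $g(\omega)$. The cluster of this ray in $g(\omega)$ avoids $C$, since no edge leaves a trap. By edge preservation, that cluster is an infinite connected subgraph of $R$. It is therefore one-ended, a contradiction.

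(S2) Let $Y=\{y\in\omega:\omega-y\in\mathcal G_0\}$ be infinite, and suppose that $g(\omega)$ has a one-ended cluster $R$, with endpoint $a$. Let $D$ consist of the first two neighbors of $a$ and the first two neighbors of each of them.

If $y\notin R\cup D$, then $R$ is still a cluster of $g(\omega-y)$. Indeed, its edges survive, its vertices of degree two cannot gain edges, and the edges at $a$ are unchanged. Hence $Y\subset R\cup D$, so $R$ contains all but finitely many points of $Y$. This applies to every one-ended cluster, so $R$ is the only one.

Now take $y\in Y\cap R$. The tail of $R$ beyond $y$ lies in an infinite cluster $R'$ of $g(\omega-y)$, which is two-ended because $y\in Y$. The other end of $R'$ contains a ray disjoint from $R$. By Lemma 3.1(a), a tail of this ray is a ray of $g(\omega)$. It lies in a cluster $R''\ne R$ of $g(\omega)$, which must be two-ended.

Since $y\notin R''$ and all degrees in $R''$ equal two, $R''$ is also a cluster of $g(\omega-y)$. Thus $R''=R'$. This is impossible, because $R'$ meets $R$. ∎

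## 4. Examples, discussion and extensions

### 4.1. Examples of weak deletion-tolerance

*Proof of Proposition 2.4.* For the given kernels, $\det[K(x_i,x_j)]$ is the Gram determinant of the functions $e^{2\pi i\langle\cdot,x_j\rangle}$ in $L^2(\varphi\,dt)$. For distinct $x_j$, a nontrivial linear combination of these is a nonzero real-analytic function, so it vanishes only on a null set. Hence the determinant is positive.

For examples 1–3, fix an open disc $\Delta$. Condition on the configuration outside $\Delta$ and on the number $N$ of points inside, and list these points in uniformly random order. The conditional law of the list is almost surely equivalent to:

- Lebesgue measure on $\Delta^N$, for the Ginibre ensemble [GP, Theorems 1.1 and 1.2] and for the plasma [Le, Theorems 0 and 1];
- Lebesgue measure on $\{\zeta\in\Delta^N:\sum_j\zeta_j=S\}$, where $S$ is determined by the outside configuration, for the Gaussian zeros [GP, Theorems 1.3 and 1.4].

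The plasma limit points are stationary [Le] and have finite intensity by the local laws of [AS].

For full $\mathcal G$, the lists giving a configuration outside $\mathcal G$ thus form a Lebesgue null set. Fix $n\ge2$ coordinates, and consider the parallel affine spaces on which only these coordinates vary, with their sum fixed. By Fubini's theorem, for almost every list, and so almost surely for the actual one, the null set meets the affine space through that list in a null set. Letting $\Delta$ increase to the plane along a sequence gives (R).

For example 4, fix $n$ lattice sites and condition on the shift and all other perturbations. The $n$ corresponding points have a joint law equivalent to Lebesgue measure. The same Fubini argument applies. ∎

We turn to Theorem 2.3. Let $Q$ be the mark distribution and $\nu=\mathrm{Leb}\otimes Q$. For $n\ge2$ and $s\in\mathbb R^d$, let $\nu_{n,s}$ be the following measure on $n$-tuples of marked points. The first $n-1$ points have measure $\nu^{n-1}$, the last position makes the sum of the positions equal to $s$, and the last mark has law $Q$. Tuples with a repeated or already occupied position form null sets and are ignored.

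**Lemma 4.1.** *Let $\mathcal G$ be full.*

(a) *Assume (I), or assume (D) and that $\mathcal G$ satisfies (S2). Then almost surely, for every $n$, we have $\mathbf X+P\in\mathcal G$ for $\nu^n$-almost every $P$.*

(b) *Assume (R). Then almost surely, for every $F\subset\mathbf X$ with $n\ge2$ points and sum of positions $s$, we have $\mathbf X-F+P\in\mathcal G$ for $\nu_{n,s}$-almost every $P$.*

*Proof.* Let $\mathcal G^\circ$ be the class of unmarked configurations whose i.i.d. marking almost surely lies in $\mathcal G$. It is full for $X$. Applying (R) or (I) to $\mathcal G^\circ$ and using Fubini's theorem gives (b), and the case $n=1$ of (a) under (I).

Now assume (D), with kernel $K$ and correlation functions $\rho_m$. We use two known facts.

First, let $\xi$ be an $m$-tuple with $\rho_m(\xi)>0$. The reduced Palm process $X^\xi$ is determinantal, with kernel $K^\xi$ obtained by applying
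$$K^u(x,y)=K(x,y)-K(x,u)K(u,y)/K(u,u)$$
successively at the points of $\xi$ [ST, Theorem 6.5]. The Palm processes satisfy Campbell's formula
$$\mathbb E\sum_{\xi}h(\xi,X-\xi)=\int\rho_m(\xi)\,\mathbb E\,h(\xi,X^\xi)\,d\xi\qquad(h\ge0),\tag{4.1}$$
where the sum is over $m$-tuples of distinct points of $X$.

Second, let $Z$ be determinantal with a Hermitian, locally trace class kernel $L$ with spectrum in $[0,1]$, and let $L(u,u)>0$. Then $Z$ and $Z^u$ can be coupled so that $Z^u\subset Z$ and $\#(Z\setminus Z^u)\le1$. This is the main theorem of Møller and O'Reilly [MO, Section 3], which builds on [Go] and [PP].

By (4.1) and the positivity of $\rho_{m+1}$, for almost every $(\xi,u)$ we have $X^{\xi,u}+\xi+u\in\mathcal G^\circ$ almost surely. Apply the coupling to $Z=X^\xi$. It shows that, almost surely, $X^\xi+\xi+u$ can be brought into $\mathcal G^\circ$ by deleting at most one point of $X^\xi$.

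Using (4.1) again, for every $m$, we obtain the following almost surely and for almost every $u$. For *every* nonempty finite $\xi\subset X$, the configuration $X+u$ can be brought into $\mathcal G^\circ$ by deleting at most one point of $X-\xi$. Consequently,
$$X+u\in\mathcal G^\circ\qquad\text{or}\qquad X+u-y\in\mathcal G^\circ\ \text{ for infinitely many }y\in X.$$
Only countably many configurations occur here, so after i.i.d. marking the same alternative holds almost surely with $\mathcal G$. Now (S2) gives the case $n=1$.

Finally, the class $\mathcal G'=\{\omega:\omega+p\in\mathcal G\text{ for }\nu\text{-almost every }p\}$ is full by the case $n=1$. It satisfies (S2) if $\mathcal G$ does, since a countable union of null sets is null. The case $n-1$ for $\mathcal G'$ gives the case $n$ for $\mathcal G$. ∎

Next we construct sets from which traps can be drawn. Put
$$M(r,q)=\{q'\in M:f(r,q')\le f(r,q)\}.$$
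Call a regular configuration $\omega$ *receptive* if:

- $\omega+p$ is regular for $\nu$-almost every $p$;
- $Q(M(r,q_w))>0$ for all $w\in\omega$ and all rational $r>0$.

The second condition holds almost surely for $\mathbf X$, because the distribution function of a random variable is almost surely positive at that variable. For the first, apply Lemma 4.1 to the class of regular configurations and use Lemma 3.1. We find that, almost surely, $\mathbf X$ is receptive under (I) or (D), and every $\mathbf X-F$ with $2\le\#F<\infty$ is receptive under (R).

Fix a receptive $\omega$ and $k\in\mathbb N$. The *profile* of a new marked point $p$ is
$$\tau(p)=\{(w,j)\in\omega\times\{1,\dots,k\}:\ p\prec_wv_j(w,\omega)\}.$$
It is finite whenever $\omega+p$ is regular. So outside a $\nu$-null set it takes only countably many values.

**Lemma 4.2.** *Let $\omega$ be receptive.*

(a) *For each $z\in\omega$ there is a measurable set $E_z$ of constant profile, with $\nu(E_z)>0$, such that $p\prec_xw$ for all $p\in E_z$, $x\in E_z\cup\{z\}$ and $w\in\omega-z$.*

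(b) *There are countably many measurable sets $H_i$, each of constant profile, such that $p\prec_xw$ for all $p,x\in H_i$ and $w\in\omega$, and with the following property. For every $E$ with $\nu(E)>0$, all $l\ge1$, $m\ge2$ and every $s\in\mathbb R^d$,*
$$\nu_{l+m,s}\Big(\bigcup_iE^l\times H_i^m\Big)>0.$$
*Moreover, $\nu(H_i)>0$ for some $i$.*

*Proof.* Monotonicity of $f$ and tie-breaking by distance give
$$\|x-p\|<r<\|x-w\|\ \text{ and }\ q_p\in M(r,q_w)\quad\Longrightarrow\quad p\prec_xw.\tag{4.2}$$

(a) Choose a rational $r>0$ with $\|z-w\|>2r$ for all $w\in\omega-z$. Let $w(x)$ be the $\prec_x$-first point of $\omega-z$. It exists for $x=z$ and, by receptivity, for almost every position $x$. So for some $w_0$ the set
$$D=\{x:\|x-z\|<r/2,\ w(x)=w_0\}$$
has positive Lebesgue measure. The sets $M(r,q_{w_0})$ and $M(r,q_{w(z)})$ are nested, so their intersection $M'$ has positive $Q$-measure. By (4.2), $D\times M'$ has the required ordering property. Let $E_z$ be a subset of positive measure with constant profile.

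(b) Now let $w(x)$ be the $\prec_x$-first point of $\omega$. For each rational $r>0$, partition $\mathbb R^d$ into cubes of diameter less than $r$. Let the $H_i$ be the sets
$$\{p:\ p\in\Delta,\ \ w(p)=w,\ \ \|p-w\|>r,\ \ q_p\in M(r,q_w),\ \ \tau(p)=\tau\},$$
indexed by $r$, a cube $\Delta$ of that partition, a point $w\in\omega$ and a finite profile $\tau$. They have the ordering property by (4.2). By receptivity, the sets $D_i=\{u:Q\{q:(u,q)\in H_i\}>0\}$ cover almost all of $\mathbb R^d$. In particular, some $H_i$ has positive measure.

Let $c$ be a Lebesgue density point of $D_i$. Let $(U_1,\dots,U_m)$ be uniform on $\{\sum_ju_j=0,\ \max_j\|u_j\|\le1\}$. Since $m\ge2$, each $U_j$ has a density, so $\mathbb P(c+\delta U_j\notin D_i)\to0$ as $\delta\downarrow0$. Hence $\nu_{m,mc}(H_i^m)>0$.

It follows that $\nu_{m,s'}(\bigcup_iH_i^m)>0$ for almost every $s'$. For $\nu^l$-almost every $(p_1,\dots,p_l)\in E^l$, the value $s'=s-\sum_jp_j$ avoids the exceptional null set. Integrating over $E^l$ proves the claim. ∎

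*Proof of Theorem 2.3.* Let $\mathcal G$ be full and stable. Fix a realization for which Lemma 4.1 and the receptivity statements hold, and let $F\subset\mathbf X$ be finite. We use Lemma 4.2 with $k=2$.

Under (I) or (D), take $\omega=\mathbf X$. By Lemma 4.1(a), we can choose a set $P$ consisting of three points from $E_z$ for each $z\in F$, such that $\mathbf X+P\in\mathcal G$. Every point of $F\cup P$ prefers at least two other points of $P$ to all of $\mathbf X-F$. So $F\cup P$ is a 2-trap, and (S1) gives $\mathbf X-F\in\mathcal G$.

Under (R), first let $\#F=n\ge6$ and take $\omega=\mathbf X-F$. Apply Lemma 4.2(b) with $l=3$, $m=n-3$, $s=\sum_{x\in F}x$, and $E$ one of the $H_i$ of positive measure. By Lemma 4.1(b), some $P$ in the resulting set satisfies $\omega+P\in\mathcal G$. This $P$ is a 2-trap, so (S1) gives $\mathbf X-F\in\mathcal G$. Smaller sets $F$ follow from (S2) by downward induction on $\#F$. ∎

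### 4.2. The $k_1$-th and $k_2$-th nearest neighbors

For general ranks, inserting a point can create edges between old points. Inserting a large group with a common profile cannot. This replaces edge preservation.

*Proof of Theorem 2.5.* Put $k=k_2$ and $G=g_{k_1,k_2}$. Let $\mathcal G$ be the class of regular configurations for which $G$ has no one-ended cluster. It is full by Lemma 3.2. Fix a realization for which Lemma 4.1 and the receptivity statements hold, and suppose that $G(\mathbf X)$ percolates.

Under (I), let $\omega=\mathbf X$. Under (R), let $\omega=\mathbf X-F$ for any set $F$ of $2k+2$ points. By Lemma 3.1(a), $G(\omega)$ has an infinite cluster $R$. Choose $z\in R$.

By Lemmas 4.1 and 4.2, there is a set $P$ with $\omega+P\in\mathcal G$ of the following form. It consists of $k+1$ points of $E_z$ and, under (R), another $k+1$ points of a single $H_i$. Then $P\cup\{z\}$ is a $k$-trap in $\omega+P$, so no edge of $G(\omega+P)$ leaves it.

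We claim that every edge of $G(\omega+P)$ between points of $\omega$ is an edge of $G(\omega)$. Let $w,u\in\omega$ with $\operatorname{rk}_{\omega+P}(w,u)\le k$. Then $u=v_j(w,\omega)$ for some $j\le k$. Each group in $P$ has constant profile, so either all or none of its points precede $u$ in $\prec_w$. They cannot all do so, since the group has $k+1$ points. Thus $\operatorname{rk}_{\omega+P}(w,u)=\operatorname{rk}_\omega(w,u)$, which proves the claim.

By Lemma 3.1(a), applied to $\omega+P$, some ray in $R-z$ survives in $G(\omega+P)$. Its cluster avoids $P\cup\{z\}$, so by the claim it is a subgraph of $R-z$. All infinite connected subgraphs of $R-z$ are one-ended. This contradicts $\omega+P\in\mathcal G$. ∎

### 4.3. Three neighbors in high dimensions

We prove Theorem 2.6. Scale the PPP $X$ so that a ball of radius $r$ contains $r^d$ points on average. Put $\varrho=2^{1/d}$, and assume $d\ge15$, so that $\varrho<1.05$. Let $B_x$ be the closed ball of radius $\varrho$ about $x$. Define
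$$\Pi(x)=\sqrt d\,(x_1,x_2),\qquad\Lambda_a=a+[-\tfrac12,\tfrac12]^2\quad(a\in\mathbb N_0^2).$$

**A branching random walk.** An individual has a position $x$ and a type $s\in(0,2]$. It receives an independent PPP $\eta_x$ on $B_x$, with the intensity of $X$. A point $y\in\eta_x$ is a *child* of $x$, of type $t=|y-x|^d$, if at most one other point of $\eta_x$ lies within distance $\max(s,t)^{1/d}$ of $x$. There are at most two children. The genealogy is a truncated version of the Erlang weighted tree of [MSLS].

**Lemma 4.3.** *There is $n\ge4$ such that the following holds for all large $d$. For $i=1,2$, an individual of any type with $\Pi(x)\in\Lambda_a$ has on average at least four descendants in generation $n$ whose projections lie in $\Lambda_{a+e_i}$.*

*Proof.* Let $\kappa(u)=(1+u)e^{-u}$, which is decreasing and at most one. By Mecke's formula, the children $x+t^{1/d}\theta$ have intensity $\kappa(\max(s,t))\,dt\,\sigma(d\theta)$, where $\sigma$ is the uniform law on the unit sphere. With $t_0=s$, the mean in question is therefore
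$$\int_{(0,2]^n}\prod_{j=1}^n\kappa(\max(t_{j-1},t_j))\ \mathbb P\Big(\Pi(x)+\sum_{j=1}^nt_j^{1/d}\,\Pi(\theta_j)\in\Lambda_{a+e_i}\Big)\,dt,$$
where the $\theta_j$ are independent with law $\sigma$.

Since $\kappa(\max(s,t))\ge\kappa(s)\kappa(t)$, the product is at least $\kappa(2)\prod_{j=1}^n\kappa(t_j)^2$. Also,
$$\int_0^2\kappa(t)^2\,dt=\tfrac54-\tfrac{25}4e^{-4}>1.1.$$

For fixed $t_1,\dots,t_n$, the random sum converges in law to $\mathcal N(0,nI_2)$ as $d\to\infty$. The probabilities converge uniformly over axis-parallel squares. The unit square $\Lambda_{a+e_i}-\Pi(x)$ lies in $[-2,2]^2$, so its Gaussian measure is at least $e^{-4/n}/(2\pi n)\ge1/(20n)$.

By Fatou's lemma, the infimum of the mean over $x,s,i$ has lower limit at least $\kappa(2)\,1.1^n/(20n)$ as $d\to\infty$. Choose $n$ so that this exceeds four. ∎

Fix this $n$. Choose $\varepsilon>0$ such that oriented site percolation on $\mathbb N_0^2$ with parameter $1-\varepsilon$ has an infinite path from the origin with positive probability. Then fix $N$ with $4^n/N\le\varepsilon/2$.

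Start $2N$ independent walks from *seeds* projecting into $\Lambda_a$, and split the seeds into two halves of size $N$. Call the outcome *productive* if, for $i=1,2$, the $i$-th half has at least $2N$ descendants in generation $n$ projecting into $\Lambda_{a+e_i}$. Each of these two counts has mean at least $4N$ and variance at most $4^nN$. Chebyshev's inequality gives
$$\mathbb P(\text{not productive})\le4^n/N\le\varepsilon/2.\tag{4.3}$$

**The exploration.** We grow a tree $T$ with vertices in $\mathbb R^d$. Call it *separated* if
$$|u-w|^2\ge0.9\min(\operatorname{dist}_T(u,w),5)\qquad\text{for all }u,w\in T.$$
In a separated tree, distinct nonadjacent vertices are more than $\varrho$ apart. Vertices at tree distance at least five are more than $2\varrho$ apart.

Let $d\ge2N+2$. Initially $T$ consists of the root $0$ and the leaves $e_3,\dots,e_{2N+2}$. This tree is separated. Its leaves have type $1$ and are the seeds of the site $(0,0)$. Let $X^+$ be $X$ together with these $2N+1$ artificial points.

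To *examine* an individual $x$, which is a leaf of $T$, let $U$ be the union of the balls $B_{x'}$ over all previously examined $x'$. Reveal $X$ in $B_x\setminus U$, and complete it with a fresh independent PPP on $B_x\cap U$. Call the result $\eta_x$. Given the past, it is a PPP on $B_x$.

The examination is *clean* if $\#\eta_x\le d$ and attaching all points of $\eta_x$ to $x$ leaves $T$ separated. In that case we attach them, and select the children of $x$ among them by the branching rule. Otherwise $T$ is unchanged.

Process the sites $a\in\mathbb N_0^2$ in a fixed order with $a_1+a_2$ nondecreasing. At a site with seeds, examine the seeds and their descendants in generations $1,\dots,n-1$. Abandon the site at the first unclean examination.

The site is *successful* if all these examinations are clean and the outcome is productive. It then offers to $a+e_i$, for $i=1,2$, a set of $2N$ of the descendants counted for the $i$-th half. A site takes as its seeds the first set offered to it. Each site makes at most $2^{n+1}N$ examinations.

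**Lemma 4.4.** *Given the past, an examination is unclean with probability at most $\delta_d$, where $\delta_d$ is deterministic and tends to zero as $d\to\infty$.*

*Proof.* A vertex added at site $a$ is within distance $2n$ of a seed of $a$. The map $\Pi$ is $\sqrt d$-Lipschitz, so only $O(d)$ sites can have added vertices within distance $4$ of the examined point $x$. Each site adds at most $2^{n+1}Nd$ vertices. Thus at most $Cd^2$ vertices of $T$ lie within distance $4$ of $x$, where $C=C(n,N)$.

Consider the following requirements:

1. $\#\eta_x\le d$;
2. $|y-x|^2\ge0.95$ for all $y\in\eta_x$;
3. the cosine of the angle between $y-x$ and $w-x$ is at most $1/200$, whenever $y\in\eta_x$ and $w$ is another point of $\eta_x$ or a vertex of $T$ with $0<|w-x|\le4$.

For a unit vector $e$, the spherical cap bound [Ba, Lemma 2.2] reads $\sigma\{\theta:\langle\theta,e\rangle\ge h\}\le e^{-dh^2/2}$. So the probability that some requirement fails is at most
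$$\delta_d=2/d+0.95^{d/2}+(2Cd^2+4)\,e^{-d/80000}\longrightarrow0.$$

Suppose that all three hold, and let $y\in\eta_x$ and $w\in T$. If $|w-x|>4$, then $|y-w|^2>4.5$. Otherwise,
$$|y-w|^2\ge|x-w|^2+0.95-\frac{2\cdot1.05\cdot4}{200}\ge|x-w|^2+0.9.$$
For distinct $y,y'\in\eta_x$ we have $|y-y'|^2\ge1.9-2\cdot1.05^2/200\ge1.8$. So the enlarged tree is separated. ∎

**Lemma 4.5.** *If the examination of $x$ is clean, then $\eta_x\subset X$, and $X^+\cap B_x$ consists exactly of $x$, its parent in $T$, and $\eta_x$.*

*Proof.* The new vertices are not adjacent to any previously examined vertex, so they lie outside $U$. Hence $\eta_x=X\cap(B_x\setminus U)$. By separation, the only old vertices of $T$ in $B_x$ are $x$ and its parent. Any further point of $X^+\cap B_x$ must have been revealed in an earlier unclean examination, of some $x'$. It therefore suffices to show that $B_x\cap B_{x'}=\emptyset$.

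Let $x$ and $x'$ be examined at the sites $a$ and $a'$. The site $a'$ was abandoned before $a$ was processed, so it supplied no seeds. Trace both sites back through the sites that supplied their seeds. The two chains first meet at a site $b\notin\{a,a'\}$. Thus $x$ and $x'$ descend, through at least $n$ generations each, from different halves of the seeds of $b$.

All seeds of $b$ have the same depth in $T$. Hence $\operatorname{dist}_T(x,x')\ge2n\ge5$, and $|x-x'|>2\varrho$. ∎

*Proof of Theorem 2.6.* Given the past, the exploration at a site with seeds follows $2N$ independent branching random walks until the first unclean examination. By (4.3) and Lemma 4.4, the site fails with conditional probability at most $\varepsilon/2+2^{n+1}N\delta_d$. For large $d$ this is at most $\varepsilon$.

Call a site open if it is successful or has no seeds. By sequential coupling, the open sites dominate independent site percolation with parameter $1-\varepsilon$. Along an open oriented path from the origin, every site has seeds, by induction, and so is successful. With positive probability there are therefore infinitely many individuals. König's lemma then gives an infinite line of descent $x_0,x_1,\dots$ of cleanly examined individuals, with $x_j\in X$ for $j\ge1$.

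Let $j\ge2$, and consider the closed ball about $x_j$ of radius $\max(|x_j-x_{j-1}|,|x_j-x_{j+1}|)$. By Lemma 4.5 and the branching rule, it contains at most three points of $X$ other than $x_j$. So both $x_{j-1}$ and $x_{j+1}$ are among the three nearest neighbors of $x_j$. Hence $x_2,x_3,\dots$ is an infinite path in the **B**-3NN graph of $X$.

By ergodicity, percolation has probability one. The bound $k_{\mathbf B,d}\ge3$ is due to [JT], and also follows from Theorem 2.2. ∎

### 4.4. Limitations

Some tolerance hypothesis is needed in Theorem 2.2. Shift the lattice $\mathbb Z\times(3\mathbb Z)^{d-1}$ uniformly, and perturb its points independently and uniformly in Euclidean balls of radius $1/10$. The result is stationary and nonequidistant, yet every row is an infinite cluster of the **B**-2NN graph.

We have not proved Theorem 2.5 under (D) alone or under deletion-tolerance alone, because Proposition 3.4 uses edge preservation. Our arguments give no tail bounds for cluster sizes. Theorem 2.6 says nothing about low dimensions, and the conjecture $k_{\mathbf B,2}=5$ is not settled here.
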